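\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\E}{E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\allowdisplaybreaks

\title{A Stronger Impossibility Result for Online Bipartite Matching\\ with Random Arrival Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal competitive ratio of Online Bipartite Matching is unknown when the graph is adversarial and the users arrive in uniformly random order. Chierichetti, Giacchini, Panconesi and Vattani bounded it by $1-\frac{e}{e^e}=0.82062\ldots$, using users drawn from a known distribution. D\"utting, Feldman and Molina then showed that this constant is optimal for known distributions, and that it drops by some positive amount when the distribution is unknown.

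\smallskip

We prove that no algorithm is better than $0.8124$-competitive under random arrival order. The hard graphs have a perfect matching and maximum degree five. The proof reduces the bound to inequalities and integrals of explicit polynomials in one variable. The exact value of the optimal ratio remains open.
\end{abstract}

\section{Introduction}

In Online Bipartite Matching, a set of \emph{ads} is given in advance and \emph{users} arrive one at a time. An arriving user shows its set of neighboring ads. The algorithm may assign it to one of these ads that is still free, and this decision is final. An algorithm is $c$-competitive if, on every instance, the expected size of its matching is at least $c$ times that of a maximum matching.

If the graph and the arrival order are both adversarial, the optimal ratio is $1-\frac1e$ \cite{kvv90}. This paper concerns the \emph{random-order} model, in which the graph is adversarial and the order is uniformly random. The best known guarantee for this model is $0.696$ \cite{my11}.

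Recent impossibility results for the model were inherited from easier models, in which users are drawn independently from a distribution. Chierichetti, Giacchini, Panconesi and Vattani \cite{cgpv25} proved the bound $1-e^{1-e}$ for a known distribution, and asked whether it is tight, both there and under random order. D\"utting, Feldman and Molina \cite{dfm26} proved that it is tight for known distributions. For unknown distributions they proved a bound of $1-e^{1-e}-\epsilon$ for some $\epsilon>0$. They also report a numerical estimate of about $0.816$ for their family of instances, which they do not claim as a theorem.

We show that under random order the optimal ratio is at most
\[
0.8124<\tfrac{13}{16}.
\]
The bound holds for randomized algorithms with unlimited computation, even if they know the distribution of the hard graph. It shows that random order is harder than the known-distribution model by more than $0.008$. For comparison, the step from \cite{mos12} to \cite{cgpv25} was about $0.002$. Table~\ref{tab} lists the known bounds. Our users are not independent, so our result does not apply to unknown distributions.

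\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Setting} & \textbf{Best Algorithm} & \textbf{Our UB} & \textbf{Previous Best UB}\\
\hline\hline
Known distribution & $1-e^{1-e}$ \cite{dfm26} & & $1-e^{1-e}$ \cite{cgpv25}\\
\hline
Unknown distribution & $0.696$ \cite{my11} & & $1-e^{1-e}-\epsilon$ \cite{dfm26}\\
\hline
Adversarial graph, random order & $0.696$ \cite{my11} & $\mathbf{0.8124}$ & $1-e^{1-e}-\epsilon$ \cite{dfm26}\\
\hline
Adversarial graph and order & $1-1/e$ \cite{kvv90} & & $1-1/e$ \cite{kvv90}\\
\hline
\end{tabular}
\caption{Competitive ratios, up to terms that vanish as the number of users grows. Here $1-e^{1-e}=0.82062\ldots$, and $\epsilon>0$ is an unspecified constant.}
\label{tab}
\end{table}

\smallskip\noindent
{\bf Paper Organization.} Section~\ref{sec:overview} explains the construction and the plan of the proof. Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:prelim} fixes conventions. The result is proved in Section~\ref{sec:main}, and Section~\ref{sec:concl} lists open questions. The Appendix contains one deferred proof and the polynomial calculations.

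\section{Overview}\label{sec:overview}

{\bf The Construction.} Ads and users are divided into four levels, and the levels of the ads are hidden. Each user is adjacent to one ad of its own level, its \emph{partner}, and to some ads of lower levels, its \emph{decoys}. The partners form a perfect matching. Every ad is a decoy for exactly one user of each higher level. The algorithm cannot tell a user's partner from a decoy until a user of lower level adjacent to that decoy has arrived. Early users are therefore often matched to decoys.

\smallskip

{\bf The Analysis.} Greedy algorithms are not all equivalent on this instance, and we do not identify the best one. Instead we put a \emph{price} on each ad that has been seen. The price is a lower estimate of the harm that later users suffer if the ad is taken. A matched user pays the price of its ad, and an unmatched user pays $1$. The number of unmatched users is the total paid minus the total of the prices.

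We bound the expected payment of a user from below by an affine function of one quantity, the fraction of certain ads that higher levels have already taken. The prices are chosen so that the linear terms cover the total of the prices. The constant terms remain, and they do not depend on the algorithm.

The main obstacle is that the algorithm can recover from mistakes. A partner that was passed over may later be identified, and a user of higher level can then take it at no cost. We call such an ad an \emph{orphan}. Much of the proof bounds the supply of orphans.

\smallskip

{\bf Previous Constructions.} In \cite{mos12,cgpv25} all free ads are interchangeable. The online side is then easy, and the work lies in finding a large offline matching. Here the offline matching is planted and all the work is on the online side. Our instance is closer to the randomly relabeled triangular graph of Karp, Vazirani and Vazirani \cite{kvv90}. In that graph the neighborhoods are nested, so one arrival can expose all the decoys of a user. We choose the neighborhoods of different levels independently, so that decoys are exposed one at a time.

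\section{Related Work}\label{sec:related}

Goel and Mehta \cite{gm08} proved an upper bound of $\frac56$ for randomized algorithms under random order. Karande, Mehta and Tripathi \cite{kmt11} and Mahdian and Yan \cite{my11} showed that the RANKING algorithm of \cite{kvv90} beats $1-\frac1e$ in this model. Together they place its ratio between $0.696$ and $0.727$.

For known distributions, Manshadi, Oveis Gharan and Saberi \cite{mos12} proved the upper bound $0.823$. Chierichetti et al.\ \cite{cgpv25} lowered it to $1-e^{1-e}$, with users that choose $d\ge2$ uniform ads with probability $\frac1{d(d-1)}$. D\"utting et al.\ \cite{dfm26} matched this bound, and Xu \cite{xu26} did so in polynomial time.

The work closest to ours is the separation for unknown distributions in \cite{dfm26}. It hides a subset of the ads, which the algorithm cannot learn in time. Our instance also relies on hidden structure, but the construction and the analysis are different. Hiding a partner among indistinguishable neighbors is a standard device under adversarial order \cite{kvv90,hktwzz18}. Accounting by prices is familiar from analyses of RANKING \cite{djk13,effs21}. We use it to bound all algorithms from above.

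\section{Preliminaries}\label{sec:prelim}

{\bf Arrival Times.} Each user $v$ arrives at an independent uniform time $t_v\in[0,1]$. This gives a uniformly random order. We show the times to the algorithm, which can only help it. Throughout the paper $s=1-t$, and a function written without an argument is evaluated at $t$. We write $[P]$ for the indicator of a statement $P$.

\smallskip

{\bf Algorithms.} Since the input distribution is fixed, it is enough to consider deterministic algorithms. We may also assume that the algorithm is \emph{greedy}, that is, it matches every user that has a free neighbor. Indeed, we can simulate a given algorithm, take the ad it chooses if that ad is still free for us, and otherwise take any free neighbor. Our set of matched ads then always contains that of the simulated algorithm.

\smallskip

{\bf Asymptotics and Concentration.} We fix one deterministic greedy algorithm for each value of the size parameter $n$, and let $n\to\infty$. In statements about random quantities at a fixed time $t\in(0,1)$, the term $o(1)$ tends to $0$ in probability. The quantities involved are bounded. We can therefore take expectations and integrate over $t$, by dominated convergence. We use Chebyshev's inequality and McDiarmid's inequality \cite{dp09}. The latter implies that a function of $O(n)$ independent variables, each of which affects it by $O(1)$, is within $o(n)$ of its mean with probability $1-o(1)$.

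\section{Impossibility Result}\label{sec:main}

\begin{definition}[Main Instance]\label{def:inst}
Let $n$ be a multiple of $4$. Partition $\frac{15}4n$ ads uniformly at random into \emph{levels} $A_1,A_2,A_3,A_4$ of sizes $n,n,n,\frac34n$. Let $(d_1,d_2,d_3,d_4)=(0,1,2,4)$.

For each $j$ there are $|A_j|$ users of level $j$. Their neighborhoods partition $A_1\cup\dots\cup A_j$. Each neighborhood consists of one ad of $A_j$, the user's \emph{partner}, and $d_j$ ads of lower levels, its \emph{decoys}. Subject to these conditions, the neighborhoods are chosen uniformly at random, independently for each $j$.
\end{definition}

The partners form a perfect matching. Users of levels $1,2,3,4$ have degrees $1,2,3,5$, so the level of a user is visible. An ad of level $i$ is adjacent to exactly one user of each level $j\ge i$.

\begin{theorem}\label{thm:online}
On the instance of Definition~\ref{def:inst}, every online algorithm leaves at least $0.7036\,n-o(n)$ users unmatched in expectation.
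\end{theorem}

\subsection{What the Algorithm Knows}

Let $\cF_t$ be the \emph{history} up to time $t$. It lists the users that have arrived, with their times and neighborhoods. Let $\cH_t$ be the history together with the levels of all ads. The \emph{record} of an ad consists of its level and the arrival time of its user of each level. Define
\begin{align*}
F_j(t)&=\{\text{ads of level}\le j\text{ none of whose users of level}\le j\text{ has arrived by time }t\},\\
P_j(t)&=\{\text{ads of level}<j\text{ whose user of level }j\text{ has not arrived by time }t\}.
\end{align*}
Let $r_j(t)$ be the fraction of $F_j(t)$ that is matched at time $t$, or $0$ if this set is empty.

A decoy of a user of level $j$ is \emph{fresh} at time $t$ if it lies in $F_{j-1}(t)$, and \emph{old} otherwise. The \emph{cell} of an arrived user consists of its partner and its fresh decoys. Equivalently, it consists of those neighbors that are not adjacent to an arrived user of lower level. So cells are determined by the history and shrink over time, and every ad seen so far lies in exactly one cell. The level of a cell is that of its user. An \emph{orphan} is a free ad that is alone in its cell. A user of level $1$ leaves no free ad in its cell.

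We will use the functions
\[
N_j=s+s^2+\dots+s^j,\qquad u=N_2/2,\qquad b=1-u,\qquad w=N_3/3 .
\]

\begin{observation}\label{obs}
\begin{enumerate}
\item[(a)] Among the ads of each level, the empirical distribution of the times in their records converges to that of independent uniform times. In particular $|P_j(t)|=(j-1)sn+o(n)$. Also, for $i\le j\le3$ and uniformly in $\tau\le t$,
\[
|F_i(t)\cap F_j(\tau)|=(1-\tau)^{j-i}N_i(t)\,n+o(n).
\]
\item[(b)] Given $\cH_{t-}$, users of level $j$ arrive at time $t$ at rate $(1+o(1))|A_j|$. The partner of the arriving user is uniform in $F_j(t-)\cap A_j$. Its decoys form an independent uniform $d_j$-subset of $P_j(t-)$. Each decoy is fresh with probability $s$, $u$ or $w$, up to $o(1)$, for $j=2$, $3$ or $4$ respectively.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) follows from McDiarmid's inequality for each fixed graph, since degrees are at most $5$. The convergence is uniform because the counts are monotone in $\tau$ and $t$. For (b), given $\cH_{t-}$ the unrevealed neighborhoods of level $j$ form a uniform admissible partition of the remaining ads. Each remaining user arrives at rate $1/s$.
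\end{proof}

Up to $o(1)$, we may thus treat the decoys of an arriving user as independent samples from $P_j$.

The limits on the algorithm's knowledge come from a symmetry. Let $\sigma$ permute some ads of level at most $j$. The \emph{$j$-relabeling} by $\sigma$ applies $\sigma$ to the sets $A_1,\dots,A_j$ and to the neighborhoods of the users of level at most $j$. It leaves all other neighborhoods and all arrival times unchanged. The result is again a valid outcome of Definition~\ref{def:inst}.

\begin{lemma}\label{lem:sym}
Let $t\in(0,1)$ be a constant. In (a) and (b), it may also be the arrival time of a given user.
\begin{enumerate}
\item[(a)] Given $\cF_t$, the law of the instance is invariant under $j$-relabelings of any cell of level $j$. In particular, the partner is uniform in its cell.
\item[(b)] Given $\cF_t$ and $F_j(t)$, the law is invariant under $j$-relabelings of $F_j(t)$.
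\item[(c)] Let $S$ be a set of ads determined by $\cF_{t-}$. Given $\cH_{t-}$, the ads in the cell of a user of level $j$ arriving at time $t$ fall in $S$ independently, each with probability $|S\cap F_j(t-)|/|F_j(t-)|$, up to $o(1)$. This remains true given the user's old decoys.
\end{enumerate}
\end{lemma}
\begin{proof}
The relabelings in (a) and (b) preserve the neighborhood of every arrived user, and those in (b) also preserve $F_j(t)$. So they are measure-preserving bijections of the outcomes consistent with the conditioning.

By (b), the set $F_j\cap A_j$ is a uniform subset of $F_j$ of its size, given the history and $F_j$. By Chebyshev's inequality, $S$ has the same density, up to $o(1)$, in $F_j$, in $F_j\cap A_j$ and, for $j\ge2$, in $F_j\setminus A_j=F_{j-1}\cap P_j$. Now (c) follows from Observation~\ref{obs}(b).
\end{proof}

The next lemma lets us count events as if the hidden roles in a cell were shuffled after the algorithm's decision. It is proved in Appendix~\ref{app:avg}.

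\begin{lemma}\label{lem:avg}
Fix $j$. For each user $v$ of level $j$, let $X_v\in[0,1]$ be a function of $\cF_{t_v}$ and of the records of the ads in the cell of $v$ at time $t_v$. Let $\bar X_v$ be the mean of $X_v$ under the following experiment. First apply a uniformly random $j$-relabeling of that cell. Then redraw all times later than $t_v$ in those records, independently and uniformly in $[t_v,1]$.

Let $\bar X(\tau)$ be the mean of $\bar X_v$ given $\cH_{\tau-}$, for a user $v$ of level $j$ arriving at time $\tau$. Then
\[
\sum_vX_v=|A_j|\int_0^1\bar X(\tau)\,d\tau+o(n).
\]
\end{lemma}

\subsection{Free Ads in Cells of Level 2}

We first show that if higher levels take many ads of $F_2$, then users of level $2$ leave few free ads behind.

\begin{lemma}\label{lem:left}
Let $\rho$ be continuous, with $0\le\rho(\tau)\le\tau$ and $r_2(\tau)\ge\rho(\tau)-o(1)$ for all $\tau\in(0,1)$. Put
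\[
\varphi(\tau)=1+\tau-2\rho(\tau),\qquad y_\rho=\frac s2\int_0^t\varphi(\tau)\,d\tau,\qquad z_\rho=\frac14\int_0^t(t-\tau)\varphi(\tau)\,d\tau .
\]
For $j\in\{3,4\}$, consider the free ads of $P_j(t)$ that lie in cells of level $2$. At most $2sny_\rho+o(n)$ of them lie in cells of size two, and at most $2snz_\rho+o(n)$ are orphans.
\end{lemma}
\begin{proof}
Suppose that a user of level $2$ arriving at time $\tau$ leaves a free ad of $P_j(\tau)$ in its cell. Then its decoy is fresh, both of its ads were free, and at least one of them is in $P_j(\tau)$.

A fraction $\tau+o(1)$ of $F_2(\tau)$ lies outside $P_j(\tau)$. So a fraction at least $(\tau-r_2(\tau))^+-o(1)$ is both free and outside $P_j(\tau)$. By Lemma~\ref{lem:sym}(c), the event above has probability at most
\[
(1-\tau)\Big((1-r_2(\tau))^2-\big((\tau-r_2(\tau))^+\big)^2\Big)+o(1)\le(1-\tau)^2\varphi(\tau)+o(1).
\]
The inequality holds because the left side is decreasing in $r_2(\tau)$.

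Let $x=s/(1-\tau)$. In the experiment of Lemma~\ref{lem:avg}, the ad left behind is still in $P_j(t)$ with probability $x$. Independently, its cell still has size two with probability $x$, and consists of this ad alone with probability $(1-x)/2$. Integrating $n(1-\tau)^2\varphi(\tau)$ against $x^2$ and against $x(1-x)/2$ over $[0,t]$ gives the two bounds.
\end{proof}

A greedy algorithm cannot avoid taking ads of $F_2$.

\begin{lemma}\label{lem:forced}
For every $t\in(0,1)$, we have $r_2(t)\ge \frac t2-\frac{t^2}4-o(1)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:left} with $\rho=0$, and let $q=t-\frac38t^2$. We have $b-y_0-z_0=q+\frac5{24}t^3\ge q$. So, up to $o(1)$, a decoy of a user arriving at time $t$ is old and matched with probability at least $q$ at level $3$, and at least $\frac23q$ at level $4$.

A user must take an ad of its cell if all its old decoys are matched and its cell has a free ad. At level $3$, an ad of the arriving cell is free if it lies in $P_4$, since it has had no earlier user. At time $\tau$, a cell of size $k+1$ contains such an ad with probability $1-\tau^{k+1}+o(1)$, whatever the levels of its ads. At level $4$, every ad of the arriving cell is free.

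Apply Lemma~\ref{lem:avg} to the users of levels $3$ and $4$ that, by time $t$, take an ad of their cell belonging to $F_2(t)$. If the user has $k$ fresh decoys, the relabeling makes the chosen ad a decoy with probability $\frac k{k+1}$. A decoy that is fresh at time $\tau$ belongs to $F_2(t)$ with probability $N_2(t)/N_2(\tau)$ at level $3$, and $(1-\tau)N_2(t)/N_3(\tau)$ at level $4$. Dividing the resulting count by $|F_2(t)|$ gives $r_2(t)\ge\int_0^th(\tau)\,d\tau-o(1)$, where
\begin{align*}
h&=\frac1{2u}\sum_{k=1}^2\binom2k\frac k{k+1}u^kq^{2-k}(1-t^{k+1})
+\frac34\cdot\frac s{3w}\sum_{k=2}^4\binom4k\frac k{k+1}w^k\Big(\frac{2q}3\Big)^{4-k}\\
&=\frac q2(1-t^2)+\frac u3(1-t^3)+s\Big(\frac{w^3}5+\frac{w^2q}2+\frac{4wq^2}9\Big).
\end{align*}
Appendix~\ref{app:h} shows that $h\ge s/2$, which gives the claim.
\end{proof}

From now on we use Lemma~\ref{lem:left} with $\rho=t/2-t^2/4$, for which $\varphi(\tau)=1+\tau^2/2$. The resulting functions, and two derived from them, are
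\[
y=\frac s2\Big(t+\frac{t^3}6\Big),\qquad z=\frac{t^2}8+\frac{t^4}{96},\qquad R=b-z,\qquad Q=b-z-y .
\]
We have $R\ge Q\ge0$ on $[0,1]$. For a decoy of a user of level $3$ arriving at time $t$, given $\cH_{t-}$,
\begin{equation}\label{eq:RQ}
\Pr[\text{old and not an orphan}]\ge R-o(1),\qquad \Pr[\text{old and matched}]\ge Q-o(1).
\end{equation}

\subsection{Prices}

Let
\[
p_1=1,\qquad p_2=1-\frac s5,\qquad p_3=0.646+0.1\,t+0.04\,t^2s .
\]
The \emph{price} at time $t$ of an ad in a cell of level $j$ and size $k+1$ is $\frac k{k+1}p_{j-1}(t)$, read as $0$ if $k=0$. The \emph{cost} of a matched user is the price of its ad at the time of the match, once the user's own cell has been formed. The cost of an unmatched user is $1$.

Let $C_j$ be the total cost of the users of level $j$, and let $\Pi$ be the total cost of all matched users. Then
\begin{equation}\label{eq:account}
\#\{\text{unmatched users}\}=C_1+C_2+C_3+C_4-\Pi .
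\end{equation}
Define the following polynomials, all nonnegative on $[0,1]$:
\begin{gather*}
B_0=\frac{R^2+Q^2}2,\qquad B_1=u\big(Q+(1-p_2)R\big),\\
\pi_1=1,\qquad \pi_2=t+\frac35ts,\qquad \pi_3=B_0+\frac t2B_1 .
\end{gather*}
For $i\le3$, let $L_i=\E\int_0^1\pi_i(t)r_i(t)\,dt$. These are the linear terms mentioned in Section~\ref{sec:overview}.

\begin{lemma}\label{lem:price}
$\E[\Pi]\le(L_1+L_2+L_3)\,n+o(n)$.
\end{lemma}
\begin{proof}
For $j\in\{1,2,3\}$ and $t\in[0,1]$,
\begin{equation}\label{eq:price}
N_j(t)\,p_j(t)\le\sum_{i=1}^js^{j-i}\int_t^1\pi_i(t')\,dt' .
\end{equation}
For $j=1$ both sides equal $s$. For $j=2$ both equal $s+\frac45s^2-\frac15s^3$. The case $j=3$ is checked in Appendix~\ref{app:price}.

Give an ad $a$ matched at time $\tau$ the \emph{credit}
\[
\sum_{i=1}^3\int_\tau^1\pi_i(t)\,\frac{n\,[a\in F_i(t)]}{|F_i(t)|}\,dt ,
\]
with $0/0=0$. The expected sum of all credits is $(L_1+L_2+L_3)n$.

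Suppose that $a$ is matched while in a cell of level $j+1\ge2$ and size $k+1$. By Lemma~\ref{lem:sym}(a), given $\cF_\tau$, it lies in $F_j(\tau)$ with probability $\frac k{k+1}$. On this event, Lemma~\ref{lem:sym}(b) lets us average its credit over the $j$-relabelings of $F_j(\tau)$. For $i\le j$, this leaves $|F_i(t)|$ unchanged and replaces $[a\in F_i(t)]$ by $|F_i(t)\cap F_j(\tau)|/|F_j(\tau)|$. By Observation~\ref{obs}(a) and \eqref{eq:price}, the averaged credit is at least
\[
\frac1{N_j(\tau)}\sum_{i=1}^j(1-\tau)^{j-i}\int_\tau^1\pi_i(t)\,dt-o(1)\ge p_j(\tau)-o(1).
\]
For each fixed $\epsilon>0$ this holds uniformly in $\tau\le1-\epsilon$. (The integrands are nonnegative, so values of $t$ very close to $1$ can be discarded.) Thus the expected credit of $a$ covers its price, up to $o(1)$. Matches after time $1-\epsilon$ add only $O(\epsilon n)$ to $\E[\Pi]$, and $\epsilon$ is arbitrary.
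\end{proof}

\subsection{The Costs of Levels 1, 2 and 3}

The \emph{least cost} of an arriving user is the lowest price of a free neighbor, or $1$ if it has none. Call a user of level $3$ \emph{wasteful} if it takes an old decoy although its cell has a free ad and none of its old decoys is an orphan.

A wasteful user has $k\le1$ fresh decoys, and it pays $\frac12$. This exceeds its least cost by $\frac12$ if $k=0$, and by $\frac{1-p_2}2=\frac s{10}$ if $k=1$. Let $W$ be the sum of these excesses over all wasteful users.

\begin{lemma}\label{lem:low}
Up to $o(n)$,
\[
\E[C_1]\ge L_1n,\qquad \E[C_2]\ge(0.235+L_2)\,n,\qquad \E[C_3]\ge(0.27689+L_3)\,n+\E[W].
\]
\end{lemma}
\begin{proof}
We bound the mean least cost of a user arriving at time $t$, given $\cH_{t-}$, and omit $o(1)$ terms. By Lemma~\ref{lem:sym}(c), an arriving cell of level $j$ and size $k+1$ has no free ad with probability $r_j^{k+1}$.

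\emph{Level 1.} The mean cost is $r_1$.

\emph{Level 2.} With probability $t$ the decoy is old, and hence matched. The mean cost is then $r_2$. Otherwise both ads have price $\frac12$, and the mean cost is $\frac12(1+r_2^2)$. Since $r_2^2\ge\frac65tr_2-\frac9{25}t^2$,
\[
tr_2+\frac s2(1+r_2^2)\ge\frac s2-\frac9{50}st^2+\pi_2r_2 .
\]
The first two terms on the right integrate to $\frac14-\frac3{200}=0.235$.

\emph{Level 3.} A free old decoy has price $0$ if it is an orphan, and $\frac12$ otherwise. We split by the number $k$ of fresh decoys and use \eqref{eq:RQ}.
\begin{itemize}
\item Let $k=0$, and suppose that the partner is matched. The least cost is at least $\frac12$ if neither decoy is an orphan, and it is $1$ if both are matched. This case contributes at least $B_0r_3$.
\item Let $k=1$. If the cell has a free ad, the least cost is $p_2/2$ unless the old decoy is an orphan. If the cell has no free ad, only the old decoy can be used. This case contributes at least
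\[
2u\Big((1-r_3^2)\frac{Rp_2}2+r_3^2\,\frac{R+Q}2\Big)=uRp_2+B_1r_3^2 .
\]
\item The case $k=2$ contributes at least $\frac23u^2p_2$.
\end{itemize}
Since $r_3^2\ge\frac t2r_3-\frac{t^2}{16}$, the mean least cost is at least
\[
up_2\Big(R+\frac23u\Big)-\frac{t^2}{16}B_1+\pi_3r_3 .
\]
By Appendix~\ref{app:int}, the first two terms integrate to more than $0.27895-0.00206=0.27689$. Finally, $C_3$ exceeds the sum of the least costs by at least $W$.
\end{proof}

\subsection{The Cost of Level 4}

We need a bound on the orphans available to level $4$. Wasteful users can create additional orphans, but their excess cost will pay for them. Let $Z(t)$ be the fraction of orphans in $P_4(t)$, and let
\[
\zeta=\frac{t^2}{12}+\frac{3t^3}{10}-\frac{7t^4}{60}.
\]

\begin{lemma}\label{lem:orphans}
There is a random function $Y\ge0$ such that $\frac34\int_0^1Y(t)\,dt\le W$ and, for every $t\in(0,1)$,
\[
\E[Z(t)]\le\zeta+\frac{\E[Y(t)]}{3sn}+o(1).
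\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:left}, at most $2snz+o(n)$ orphans of $P_4(t)$ lie in cells of level $2$. Every other orphan of $P_4(t)$ is the partner of a user $v$ of level $3$ that arrived at some time $\tau\le t$. This partner was free just after $v$ was processed, it is still in $P_4(t)$, and all decoys of $v$ are old at time $t$. Let $X_v$ be the indicator of these conditions.

Let $k$ be the number of fresh decoys of $v$ on arrival. Let $\ell$ be the number of ads of its cell that lie in $P_4(\tau)$. These ads are free when $v$ arrives. Let $\ell'$ be the number of them that are free after $v$ is processed. Since the algorithm is greedy,
\begin{equation}\label{eq:ell}
\ell'\le\ell-[\ell=k+1\text{ and no old decoy of $v$ is an orphan}]+[v\text{ is wasteful}].
\end{equation}
In the notation of Lemma~\ref{lem:avg}, $\bar X_v=\frac{\ell'}{k+1}\,x\,\theta$. Here $x=s/(1-\tau)$, and $\theta$ is the probability, given their levels, that the $k$ fresh decoys all become old by time $t$.

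Put $\Delta=b(t)-b(\tau)$. Up to $o(1)$, a decoy is fresh at $\tau$ and old at $t$ with probability $\Delta$, and it is old at $\tau$ with probability $b(\tau)$. Each ad of the cell lies in $P_4(\tau)$ with probability $1-\tau$, whatever its level. By \eqref{eq:RQ}, the first two terms of \eqref{eq:ell} contribute at most
\[
x\sum_{k=0}^2\binom2k\Delta^k\Big((1-\tau)\,b(\tau)^{2-k}-\frac{(1-\tau)^{k+1}}{k+1}R(\tau)^{2-k}\Big)+o(1)
\]
to $\bar X(\tau)$. The integral of this bound over $[0,t]$ is $sg+o(1)$, where
\[
g=t\,b(t)^2-\int_0^t\Big(R(\tau)^2+(1-\tau)R(\tau)\Delta+\frac{(1-\tau)^2\Delta^2}3\Big)\,d\tau .
\]
Appendix~\ref{app:zeta} shows that $2z+g\le3\zeta$.

It remains to handle the last term of \eqref{eq:ell}. A fresh decoy has at most two users of level below $3$, so $\theta\le(1-x^2)^k$. Let $Y(t)$ be the sum of $x(1-x^2)^k/(k+1)$ over the wasteful users that arrive by time $t$. The expected number of orphans in $P_4(t)$ is then at most $3sn\zeta+\E[Y(t)]+o(n)$, which is the claimed bound on $\E[Z(t)]$.

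A wasteful user contributes $\frac38(1-\tau)\le\frac12$ to $\frac34\int Y$ if $k=0$, and $\frac3{32}(1-\tau)\le\frac{1-\tau}{10}$ if $k=1$. In both cases this is at most its contribution to $W$.
\end{proof}

\begin{lemma}\label{lem:top}
$\E[C_4]\ge0.19176\,n-\E[W]-o(n)$.
\end{lemma}
\begin{proof}
Consider a user of level $4$ that arrives at time $t$ with $k$ fresh decoys. The ads of its cell are free and have price $\frac k{k+1}p_3$. A free old decoy that is not an orphan has price $\frac12$ (level $2$), $\frac12p_2$ (level $3$, size two), or $\frac23p_2$ (level $3$, size three).

We have $p_3\le0.746$ and $p_3\le0.646+0.11t$. Hence $\frac12p_3\le\frac12p_2\le\frac12$, $\frac23p_3\le\frac12$ and $\frac34p_3\le\frac23p_2$. If $k=4$ there is no old decoy. So an old decoy that is not an orphan can be cheaper than the cell only in the following three cases.
\begin{center}
\renewcommand{\arraystretch}{1.3}
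\begin{tabular}{c|l|l}
$k$ & cell of the old decoy & saving\\ \hline
$2$ & level $3$, size two & $\frac23p_3-\frac12p_2\le0.031-0.026t$\\
$3$ & level $3$, size two & $\frac34p_3-\frac12p_2\le0.085-0.017t$\\
$3$ & level $2$, size two & $\frac34p_3-\frac12\le0.0825t-0.0155\le t^2/9$
\end{tabular}
\end{center}
A user of level $3$ has arrived and has exactly one fresh decoy at time $t$ with probability $2tub+o(1)$. This event is independent of the arrivals of level $4$. So the expected fraction of $P_4(t)$ in cells of level $3$ and size two is $m+o(1)$, where $m=\frac43tub$. By Lemma~\ref{lem:left}, free ads in cells of level $2$ and size two form a fraction at most $\frac23y+o(1)$. The expected saving is therefore at most $K+o(1)$, where
\[
K=12w^2(1-w)\,m\,(0.031-0.026t)+4w^3m\,(0.085-0.017t)+\frac8{27}w^3t^2y .
\]
It follows that the expected cost of the user is at least $p_3\E[H(Z)]-K-o(1)$, where
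\[
H(\xi)=\sum_{k=1}^4\binom4k\frac k{k+1}w^k(1-w-\xi)^{4-k}.
\]

The function $H$ is convex on $[0,1-w]$. We have $0\le\zeta\le t\le1-w$ and $Z\le1-w+o(1)$. By Jensen's inequality for the concave function $k\mapsto\frac k{k+1}$,
\[
0\le-H'(\zeta)\le4\sum_{k=0}^3\binom3k\frac k{k+1}w^k(1-w)^{3-k}\le4\cdot\frac{3w}{1+3w}\le4s .
\]
The last step uses $3w=s+s^2+s^3\le s(1+3w)$. Bounding $H$ by its tangent at $\zeta$, and using Lemma~\ref{lem:orphans} and $p_3\le\frac34$, we obtain
\[
p_3\E[H(Z)]\ge p_3H(\zeta)-\frac{\E[Y(t)]}n-o(1).
\]
There are $\frac34n$ users of level $4$, so
\[
\E[C_4]\ge\frac34n\int_0^1\big(p_3H(\zeta)-K\big)\,dt-\E[W]-o(n).
\]
By Appendix~\ref{app:int}, the integral exceeds $0.25878-0.0031=0.25568$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Take expectations in \eqref{eq:account} and apply Lemmas~\ref{lem:price}, \ref{lem:low} and~\ref{lem:top}. The terms $L_1,L_2,L_3$ and $\E[W]$ cancel. The expected number of unmatched users is at least
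\[
(0.235+0.27689+0.19176)\,n-o(n)=0.70365\,n-o(n).\qedhere
\]
\end{proof}

The main result follows.

\begin{theorem}\label{thm:main}
For every randomized online algorithm there are arbitrarily large bipartite graphs, each with a perfect matching and maximum degree $5$, on which the algorithm matches in expectation less than a $0.8124$ fraction of the users under uniformly random arrival order. In particular, the optimal competitive ratio in the random-order model is at most $0.8124$.
\end{theorem}
\begin{proof}
Every outcome of Definition~\ref{def:inst} has a perfect matching of size $\frac{15}4n$. By Theorem~\ref{thm:online}, the expected fraction of matched users is at most $1-\frac4{15}\cdot0.7036+o(1)<0.81238+o(1)$. For each large $n$, some graph in the support does no better than this average.
\end{proof}

\section{Conclusion}\label{sec:concl}

The optimal competitive ratio under random order lies between $0.696$ and $0.8124$. We have not determined it, and we do not expect our constant to be the answer. The analysis has slack, since it ignores that orphans are used up. The instance also shows the level of every user through its degree. Two further questions are whether the ratio is below $\frac45$, and whether it is strictly smaller than the optimal ratio for unknown distributions.

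\begin{thebibliography}{99}\small
\bibitem{cgpv25} F.~Chierichetti, M.~Giacchini, A.~Panconesi, A.~Vattani. A new impossibility result for online bipartite matching problems. ICALP 2025. arXiv:2504.14251.
\bibitem{djk13} N.~Devanur, K.~Jain, R.~Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. SODA 2013.
\bibitem{dp09} D.~Dubhashi, A.~Panconesi. \emph{Concentration of Measure for the Analysis of Randomized Algorithms}. Cambridge University Press, 2009.
\bibitem{dfm26} P.~D\"utting, M.~Feldman, M.~Molina. Optimal online stochastic matching. arXiv:2610.19866, 2026.
\bibitem{effs21} A.~Eden, M.~Feldman, A.~Fiat, K.~Segal. An economics-based analysis of RANKING for online bipartite matching. SOSA 2021.
\bibitem{gm08} G.~Goel, A.~Mehta. Online budgeted matching in random input models with applications to Adwords. SODA 2008.
\bibitem{hktwzz18} Z.~Huang, N.~Kang, Z.~G.~Tang, X.~Wu, Y.~Zhang, X.~Zhu. How to match when all vertices arrive online. STOC 2018.
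\bibitem{kmt11} C.~Karande, A.~Mehta, P.~Tripathi. Online bipartite matching with unknown distributions. STOC 2011.
\bibitem{kvv90} R.~Karp, U.~Vazirani, V.~Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.
\bibitem{my11} M.~Mahdian, Q.~Yan. Online bipartite matching with random arrivals: an approach based on strongly factor-revealing LPs. STOC 2011.
\bibitem{mos12} V.~Manshadi, S.~Oveis Gharan, A.~Saberi. Online stochastic matching: online actions based on offline statistics. \emph{Mathematics of Operations Research} 37(4), 2012.
\bibitem{xu26} P.~Xu. Online stochastic matching: balanced flows and improved integral-rate bounds. arXiv:2612.22276, 2026.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:avg}}\label{app:avg}

We replace $\sum_vX_v$ by the integral in three steps.

\emph{Relabeling.} Let $X'_v$ be the average of $X_v$ over the $j$-relabelings of the cell of $v$ at time $t_v$. Take two users $v,v'$ of level $j$, and consider the event $t_v<t_{v'}$. Relabeling the arriving cell of $v'$ preserves the conditional law given $\cF_{t_{v'}}$, by Lemma~\ref{lem:sym}(a). It also preserves the records of the neighbors of $v$, because the two neighborhoods are disjoint. So it leaves $X_v-X'_v$ unchanged, while $X_{v'}-X'_{v'}$ averages to zero. The differences are therefore orthogonal, and $\sum_v(X_v-X'_v)$ has second moment $O(n)$.

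\emph{Future times.} Let $X''_v$ be the mean of $X'_v$ given the graph, the levels and $\cF_{t_v}$. Suppose that no user has a neighbor in common with both $v$ and $v'$. Condition on the graph, the levels and the history at the later of the two arrivals. Then $X'_v-X''_v$ and $X'_{v'}-X''_{v'}$ depend on disjoint sets of future times, and the later one has mean zero. So they are orthogonal given the graph. Degrees are bounded, so each $v$ has only $O(1)$ exceptional users $v'$. Hence $\sum_v(X'_v-X''_v)$ has second moment $O(n)$.

We have $X''_v=\bar X_v$ unless two neighbors of $v$ share another user. This has probability $O(1/n)$, because the partitions of different levels are independent given $A_1,\dots,A_4$.

\emph{Arrivals.} The variable $\bar X_v$ is determined by $\cH_{t_v}$. Let $\lambda(\tau)$ be the arrival rate of level $j$ given $\cH_{\tau-}$. Then
\[
\sum_{v:\,t_v\le t}\bar X_v-\int_0^t\lambda(\tau)\bar X(\tau)\,d\tau
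\]
is a martingale with at most $|A_j|$ jumps, each of size at most $1$. Its second moment is $O(n)$. Finally, $(1-\tau)\lambda(\tau)$ is binomial with parameters $|A_j|$ and $1-\tau$, so $\E\int_0^1\big|\lambda(\tau)-|A_j|\big|\,d\tau=O(\sqrt n)$. \qed

\section{Polynomial Calculations}

All inequalities below are for $t\in[0,1]$. In powers of $t$,
\begin{gather*}
u=1-\tfrac32t+\tfrac12t^2,\qquad w=1-2t+\tfrac43t^2-\tfrac13t^3,\qquad up_2=\tfrac45-t+\tfrac1{10}t^2+\tfrac1{10}t^3,\\
R=\tfrac32t-\tfrac58t^2-\tfrac1{96}t^4,\qquad Q=t-\tfrac18t^2-\tfrac1{12}t^3+\tfrac7{96}t^4,\\
B_1=\tfrac{13}{10}t-\tfrac52t^2+\tfrac{91}{60}t^3-\tfrac4{15}t^4-\tfrac1{12}t^5+\tfrac{31}{960}t^6+\tfrac1{960}t^7,\\
\pi_3=\tfrac{91}{40}t^2-\tfrac{37}{16}t^3+\tfrac{281}{320}t^4-\tfrac{21}{320}t^5-\tfrac{47}{1152}t^6+\tfrac{29}{2880}t^7+\tfrac{149}{46080}t^8 .
\end{gather*}

\subsection{The Inequality in Lemma~\ref{lem:forced}}\label{app:h}

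The AM--GM inequality gives $w\ge s^2$. Hence, for $t<1$,
\begin{align*}
\frac hs-\frac12&\ge\frac{q(1+t)}2+\frac{(2-t)(1-t^3)}6+\frac{s^6}5+\frac{s^4q}2+\frac{4s^2q^2}9-\frac12\\
&=\frac{s^2(2-9t)^2}{120}+\frac{t^2\,(188-247t+389t^2-294t^3+54t^4)}{720}.
\end{align*}
The quartic in parentheses is at least $188-247t+95t^2$, which has negative discriminant. So $h\ge s/2$.

\subsection{The Inequality in Lemma~\ref{lem:price}}\label{app:price}

Since \eqref{eq:price} is an equality for $j=2$, the case $j=3$ says that $D=sN_2p_2+\int_t^1\pi_3-N_3p_3$ is nonnegative. With coefficients shown to eight decimals,
\begin{align*}
D={}&0.00268542-0.024\,t+0.096\,t^2-0.15233333\,t^3+0.078125\,t^4+0.024375\,t^5\\
&-0.0290625\,t^6+0.00582837\,t^7-0.00125868\,t^8-0.00035928\,t^9 .
\end{align*}
By its definition, $D(1)=0$ exactly. We can therefore write $D=\sum_{i=0}^8c_i\,t^is^{9-i}$, where $c_i=\sum_{l\le i}\binom{9-l}{i-l}D_l$ and $D_l$ is the coefficient of $t^l$. To the nearest integer,
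\[
10^5\,(c_0,\dots,c_8)=(269,\ 17,\ 68,\ 7324,\ 17449,\ 14836,\ 4460,\ 182,\ 150).
\]
All the $c_i$ are positive, so $D\ge0$.

\subsection{The Inequality in Lemma~\ref{lem:orphans}}\label{app:zeta}

Integration gives
\[
2z+g=\tfrac14t^2+\tfrac78t^3-\tfrac{43}{192}t^4-\tfrac{73}{360}t^5+\tfrac{487}{5760}t^6-\tfrac{179}{20160}t^7+\tfrac1{4608}t^8-\tfrac1{82944}t^9 .
\]
The last three terms have a nonpositive sum. Therefore
\begin{align*}
3\zeta-2z-g&\ge t^3\,(0.025-0.1261t+0.2027t^2-0.0846t^3)\\
&\ge t^3\,(t-0.42)^2\,(0.1316-0.0846t)\ge0 .
\end{align*}
In the second step, the two cubics differ by at least $0.0017-0.0007t$.

\subsection{The Integrals}\label{app:int}

\emph{Level 3.} For $i=0,1,2,4$, the integrals $\int_0^1t^iup_2\,dt$ equal $\frac{43}{120},\frac{67}{600},\frac4{75},\frac{169}{8400}$. Also $R+\frac23u=\frac23+\frac t2-\frac7{24}t^2-\frac1{96}t^4$. Hence
\[
\int_0^1up_2\Big(R+\frac23u\Big)dt=0.278957\ldots,\qquad \frac1{16}\int_0^1t^2B_1\,dt=0.0020598\ldots
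\]

\emph{Level 4.} Expanding in $\zeta$ gives $H(\zeta)=H_0-\zeta H_1+\zeta^2H_2-\zeta^3H_3$, where
\[
H_0=2w-2w^2+w^3-\tfrac15w^4,\qquad H_1=6w-4w^2+w^3,\qquad H_2=6w-2w^2,\qquad H_3=2w .
\]
We expand the powers of $w$ in $s$ and use $\int_0^1t^is^l\,dt=\frac{i!\,l!}{(i+l+1)!}$. This gives the following values, each within $2\cdot10^{-6}$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccc|c}
$i$ & $\int t^iH_0$ & $\int t^i\zeta H_1$ & $\int t^i\zeta^2H_2$ & $\int t^i\zeta^3H_3$ & $M_i=\int t^iH(\zeta)$\\ \hline
$0$ & $0.424240$ & $0.047358$ & $0.004761$ & $0.000220$ & $0.381423$\\
$1$ & $0.140169$ & $0.028878$ & $0.003446$ & $0.000173$ & $0.114565$\\
$2$ & $0.068638$ & $0.019338$ & $0.002604$ & $0.000139$ & $0.051765$\\
$3$ & $0.040316$ & $0.013806$ & $0.002033$ & $0.000114$ & $0.028428$
\end{tabular}
\end{center}
Thus
\[
\int_0^1p_3H(\zeta)\,dt=0.646\,M_0+0.1\,M_1+0.04\,(M_2-M_3)>0.25878 .
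\]
Finally, $m=2t^2-\frac{11}3t^3+2t^4-\frac13t^5$. By the same method, the three summands of $K$ integrate to less than $0.00132$, $0.00163$ and $0.00015$. So $\int_0^1K\,dt<0.0031$.

\end{document}
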